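# Exclusive central production of scalar and pseudoscalar mesons with absorption; a sign test of tensorial vs. vectorial pomeron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We discuss whether the azimuthal angle $\phi$ between the outgoing protons in $pp\to pMp$ separates a tensorial from a vectorial pomeron when absorption is included. The presence of a $\sin\phi\cos\phi$ term in the pseudoscalar amplitude does not, because absorption generates such a term. Its sign does. We consider arbitrary completely monotone form factors and an arbitrary monotone absorption profile. We prove that a vectorial pomeron then gives a cross section which, divided by $\sin^2\phi$, rises with $\cos\phi$ in an explicit range of momentum transfers below the first diffractive zero. The forward coefficient $\kappa$ of this correlation is positive and at most $\sigma_{\rm tot}/32\pi$, times an explicit shrinkage factor. The constant is optimal. Analogous statements hold for the minimal coupling to scalar mesons. For $\eta$ production at 13 TeV the current tensorial-pomeron fits give instead $\kappa<-1.2\ {\rm GeV}^{-2}$, for every monotone profile. These results use real slopes. For an exponential diffraction cone we prove that the two signs remain opposite when all phases are kept.

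## I. INTRODUCTION

Central exclusive production of a meson by two pomerons depends on the Lorentz structure of the exchange. The soft pomeron has been modelled as an effective vector [1] and as an effective symmetric tensor of rank two [2]. Lebiedowicz, Nachtmann and Szczurek [3] compared the two models for spin-zero mesons at Born level. For a pseudoscalar they found that two vectorial pomerons give an amplitude proportional to $\sin\phi$, while two tensorial pomerons may add a term $\sin\phi\cos\phi$. They proposed this term as a discriminator and left absorption for later work.

Since then, strong arguments against a vectorial pomeron have come from charge conjugation [4] and from photoabsorption [5]. In central production, the same authors have refitted their model with absorption [6]. They also showed that a scalar pomeron cannot produce $\eta$, $\eta'$ or $f_1$ at all. This selection rule is immune to proton-proton rescattering, but it separates only spin 0 from higher spins.

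Absorption is known to distort the $\phi$ distribution. Khoze, Martin and Ryskin [7] solved the case of a scalar system with exponential form factors and an exponential elastic amplitude. They found the strongest screening for back-to-back protons, and confirmed this numerically in an eikonal model. Calculations for pseudoscalars show the same tendency [6, 8, 9]. Inverse powers of the meson transverse mass in amplitudes with higher-spin exchange appear in [9]. These studies of absorption use particular form factors and opacities, so they do not say which distributions a vectorial pomeron is unable to produce.

In the present paper we turn the tendency seen in [7] into a theorem for whole classes of form factors and opacities. We also bound its size by the total cross section. We then show that the tensorial pomeron, with the $\eta$ couplings of [6], produces a correlation of the opposite sign which absorption is too weak to cancel. This gives a test of spin 1 against spin 2 which includes absorption and requires no fit of the vectorial model. Effective spin is understood as in [2, 3]. A general Regge vertex may have any dependence on $\phi$ allowed by parity [8].

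Section II contains the amplitudes and the assumptions, and Section III the results. The proofs for the vectorial and tensorial pomeron are in Appendices A and B. Appendix C treats complex phases and Appendix D the kinematics. All numerical values follow by inserting published parameters into closed formulae.

## II. FORMALISM

### A. Basic elements

We consider $pp\to pMp$ at leading power in $s$, with conserved proton helicities. The meson has mass $m$ and rapidity $y$. The outgoing protons have transverse momenta $\mathbf p_{1,2}$ of moduli $p_{1,2}$, and $t_i=-p_i^2$. We set

$$
u=\mathbf p_1\cdot\mathbf p_2=p_1p_2\cos\phi,\qquad \mathbf d=\mathbf p_1-\mathbf p_2,\qquad m_\perp^2=m^2+p_1^2+p_2^2+2u. \tag{2.1}
$$

The squared subenergies are $s_{13}=\sqrt s\,m_\perp e^{-y}$ and $s_{23}=\sqrt s\,m_\perp e^{y}$. The derivative $\partial_u$ is always taken at fixed $s,y,t_1,t_2$. The trajectory is $\alpha(t)=1+\epsilon+\alpha't$, with $\epsilon=0.0808$ and $\alpha'=0.25\ {\rm GeV}^{-2}$.

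Proton-proton rescattering is included in the standard way [6, 7]:

$$
\mathcal M(\mathbf p_1,\mathbf p_2)=\mathcal M^{\rm B}(\mathbf p_1,\mathbf p_2)-\int d^2l\;T(\mathbf l)\,\mathcal M^{\rm B}(\mathbf p_1-\mathbf l,\mathbf p_2+\mathbf l), \tag{2.2}
$$

$$
T(\mathbf l)=\frac{\mathcal M_{\rm el}(s,-\mathbf l^2)}{8\pi^2 i s}=\int\frac{d^2b}{(2\pi)^2}\,e^{-i\mathbf l\cdot\mathbf b}\,[1-S(b)]. \tag{2.3}
$$

The loop momentum leaves $\mathbf p_1+\mathbf p_2$ unchanged, and hence also $m_\perp$, $s_{13}$ and $s_{23}$.

### B. Scalar and pseudoscalar meson production

Let $n=0$ for a scalar and $n=1$ for a pseudoscalar meson. Up to a constant, the Born amplitudes of [3] are (see Appendix D)

$$
\mathcal M^{\rm B}_V=E_n\,f(t_1,t_2),\qquad \mathcal M^{\rm B}_T=E_n\,f(t_1,t_2)\,\frac{1+\gamma u}{m_\perp^2}, \tag{2.4}
$$

$$
E_n=s\,(\mathbf p_1\times\mathbf p_2)^n\prod_{i=1,2}(-i\alpha's_{i3})^{\alpha(t_i)-1}. \tag{2.5}
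$$

Here $V$ and $T$ label the two models, and $f$ is the product of the proton and central form factors. In terms of the couplings of [3],

$$
\gamma=(n+1)\,\frac{g''}{g'M_0^2},\qquad M_0=1\ {\rm GeV}.
$$

For $n=1$, $\mathcal M_V^{\rm B}$ covers every vertex of two exchanges of spin at most one, with any number of derivatives. For $n=0$ it describes the vectorial $(l,S)=(0,0)$ coupling only.

The small-angle formulae of [3] replace $m_\perp$ by $m$. We keep $m_\perp$, since its dependence on $u$ is of the same order as the term $\gamma u$.

We define the reduced amplitude by $R=\mathcal M/E_n$. At fixed $s,y,t_1,t_2$ the phase space is flat in $\phi$, so

$$
\frac{d\sigma}{dy\,dt_1dt_2\,d\phi}\ \propto\ \sin^{2n}\!\phi\;\;m_\perp^{2[\alpha(t_1)+\alpha(t_2)-2]}\;|R|^2 . \tag{2.6}
$$

The $\phi$ dependence of $|R|$ is therefore measurable, and so is the forward correlation coefficient

$$
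\kappa=\lim_{p_1,p_2\to0}\partial_u\ln|R| . \tag{2.7}
$$

For a pseudoscalar at small $p_i$, the quantity $\kappa p_1p_2$ is the strength of the $\sin\phi\cos\phi$ term relative to the $\sin\phi$ term, after the Regge factors are removed.

### C. Assumptions and experimental input

We use two assumptions.

**(F)** The form factor is completely monotone:

$$
f(t_1,t_2)=\int d\mu(\beta_1,\beta_2)\,e^{\beta_1t_1+\beta_2t_2}, \tag{2.8}
$$

where $\mu$ is a probability measure on $\beta_{1,2}\ge0$.

No factorisation is required. The class contains exponentials and monopoles, and it is closed under products and positive mixtures. It also contains the Dirac form factor used in [3, 6], since, with $x$ in GeV$^2$,

$$
F_1(-x)\propto\frac{1}{(x+3.52)(x+0.71)}\Big(1+\frac{0.55}{x+0.71}\Big).
$$

All pomeron form factors of [3, 6] thus satisfy (F).

**(S)** The profile $S(b)$ is real and nondecreasing, with $S(0)\ge0$ and $S(\infty)=1$.

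This holds for any eikonal $S=e^{-\Omega/2}$ whose opacity decreases to zero. It is equivalent to a mixture of black discs,

$$
S(b)=\int d\nu(r)\,\theta(b-r),\qquad M_k\equiv\int d\nu(r)\,r^k\quad(k=2,4,6),\qquad \sigma_{\rm tot}=2\pi M_2, \tag{2.9}
$$

where $\nu$ is a probability measure on $r\ge0$. We assume $0<M_6<\infty$.

Together with the Regge factors, each term of (2.8) has the slopes

$$
a_i=\beta_i+\alpha'\ln(\alpha's_{i3})-i\tau,\qquad \tau=\tfrac{\pi}{2}\alpha' . \tag{2.10}
$$

Let $a_0>0$ be a lower bound for ${\rm Re}\,a_{1,2}$ on the support of $\mu$, taken at $m_\perp=m$. In Sections III A and III B we drop $\tau$, but keep the shrinkage and its dependence on $\phi$ exactly. The phases are restored in Section III C.

At $\sqrt s=13$ TeV we use $\sigma_{\rm tot}=110.6\ {\rm mb}=284\ {\rm GeV}^{-2}$, the elastic slope $B=20.4\ {\rm GeV}^{-2}$, and the real-to-imaginary ratio $\rho=0.10$ [10]. For the $\eta$ at $y=0$, the Regge factor alone gives $a_0=1.87\ {\rm GeV}^{-2}$.

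All four $\eta$ fits in Table I of [6] have $g''=g'$ for the pomeron-pomeron vertex. Their central form factor is $\exp[(t_1+t_2)/\Lambda_E^2]$ with $\Lambda_E\le1$ GeV. For these fits we therefore have

$$
\gamma=2\ {\rm GeV}^{-2},\qquad a_0=2.87\ {\rm GeV}^{-2},\qquad 2/m_\eta^2=6.66\ {\rm GeV}^{-2}. \tag{2.11}
$$

## III. RESULTS

### A. Scalar and pseudoscalar mesons from vectorial pomerons

Let $x_n$ be the first positive zero of the Bessel function $J_n$, and put

$$
p_*^2=\min\Big\{x_n^2\,\frac{M_{2n+2}}{M_{2n+4}},\ \frac{a_0m^2}{4\alpha'}\Big\}. \tag{3.1}
$$

**Result 1.** *Under (F) and (S), for all $p_1,p_2\le p_*$ and all $\phi$,*

$$
\partial_uR_V\ge0 . \tag{3.2}
$$

The proof is in Appendix A. The moments in (3.1) are fixed by the elastic amplitude and its first two derivatives at $t=0$. For an exponential cone the first entry is $1.45/B$ for scalars and $2.45/B$ for pseudoscalars. For the $\eta$ at 13 TeV this gives $p_*\simeq0.35$ GeV.

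The amplitude $R_V$ is real, continuous and positive at $p_1=p_2=0$. It can become negative only by passing through a zero, which would be seen as a diffractive dip. Suppose that there is no such zero for $p_{1,2}\le\bar p$, where $\bar p\le p_*$. Then $|R_V|^2$ is nondecreasing in $\cos\phi$ throughout this region.

The power of $m_\perp$ in (2.6) is also nondecreasing in $\cos\phi$ when $p_1^2+p_2^2\le2\epsilon/\alpha'\simeq0.65\ {\rm GeV}^2$. Under these conditions

$$
\frac{d\sigma}{d\phi}(\phi)\ \ge\ \frac{d\sigma}{d\phi}(\pi-\phi)\qquad\text{for }0\le\phi\le\frac\pi2 . \tag{3.3}
$$

The inequality survives integration over any bins of $t_1,t_2,y$ in which the conditions hold. A vectorial pomeron cannot give an excess of back-to-back protons there.

The size of the correlation is also limited.

**Result 2.** *Under (F) and (S),*

$$
0<\kappa_V\le\kappa_{\max}\equiv\frac{\sigma_{\rm tot}}{16\pi(n+1)}\left[1+\frac{(n+1)\,\alpha'}{m^2a_0^2}\right]. \tag{3.4}
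$$

*For $\alpha'=0$ the upper bound cannot be lowered.*

The lower inequality is strict. After absorption a vectorial pomeron always has a $\sin\phi\cos\phi$ term, so observing such a term does not by itself establish tensor exchange. A coefficient outside the interval (3.4) does exclude the vectorial model. For the $\eta$ at 13 TeV and $y=0$ we obtain $0<\kappa_V<4.2\ {\rm GeV}^{-2}$, whatever the form factor.

Some assumption like (F) is needed. In the forward limit, $R_V$ and $\partial_uR_V$ are linear in $\mu$. Two exponentials with different values of $\kappa_V$, combined with weights of opposite sign, can therefore give either sign and any magnitude.

Linearity also extends both results to sums over diffractive eigenstates with positive production weights. One then uses the smallest $p_*$ and the largest $\kappa_{\max}$ among the channels.

### B. Pseudoscalar mesons from tensorial pomerons

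The factor $1/m_\perp^2$ in (2.4) passes unchanged through the loop (2.2). For $\gamma=0$ we thus have the exact relation $R_T=R_V/m_\perp^2$, and $\kappa_T=\kappa_V-2/m^2$. The two models differ even when $g''=0$, where their small-angle formulae in [3] coincide.

The term $\gamma u$ does not pass through the loop unchanged. In Appendix B we show that the upward shift caused by absorption nevertheless obeys the same bound as before.

**Result 3.** *Let $n=1$ and $0\le\gamma\le a_0$. Under (F) and (S),*

$$
\kappa_T\le\gamma-\frac{2}{m^2}+\kappa_{\max}. \tag{3.5}
$$

With (2.11) we find $\kappa_{\max}=3.40\ {\rm GeV}^{-2}$. Hence, for $\eta$ production at 13 TeV and $y=0$,

$$
\boxed{\ \kappa_V>0,\qquad\kappa_T<-1.2\ {\rm GeV}^{-2}\ } \tag{3.6}
$$

for every profile obeying (S) with the measured total cross section. The first inequality holds for all form factors obeying (F). The second holds for all four fits of [6].

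The test can be made by counting events. Expanding (2.6) at small $p_{1,2}$ gives

$$
\frac{N(\phi<\pi/2)-N(\phi>\pi/2)}{N(\phi<\pi/2)+N(\phi>\pi/2)}\simeq\frac{8}{3\pi}\Big(\kappa+\frac{2\epsilon}{m^2}\Big)p_1p_2 . \tag{3.7}
$$

Since $2\epsilon/m_\eta^2=0.54\ {\rm GeV}^{-2}$, this asymmetry is positive for the vectorial pomeron and negative for the fitted tensorial one.

The small mass of the $\eta$ is essential. For the $\eta'$ one has $2/m^2=2.18\ {\rm GeV}^{-2}$, and (3.5) does not fix the sign.

### C. Complex phases

We now keep $\tau$ in (2.10). In place of (S) we assume

$$
T(\mathbf l)=\frac{e^{i\chi}}{\pi}\int d\lambda(h)\,e^{-h\mathbf l^2},\qquad {\rm Re}\,h\ge a_0,\quad-\tau\le{\rm Im}\,h\le0, \tag{3.8}
$$

where $\lambda$ is a finite positive measure. This includes one-pomeron exchange with Dirac form factors and the full signature phase. It also includes the exponential cone, for which

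$$
h=\frac B2,\qquad|\chi|=\arctan\rho,\qquad\int d\lambda=\Gamma_0h,\qquad\Gamma_0=\frac{\sigma_{\rm tot}\sqrt{1+\rho^2}}{4\pi B}. \tag{3.9}
$$

At 13 TeV we have $\Gamma_0=1.11$. Values above one are allowed here.

Write $R_V=f-\Delta$, where $\Delta$ is the rescattering term. For $\alpha'(p_1+p_2)^2\le a_0m^2$ define

$$
\Theta=|\chi|+(n+2)\arctan\frac{\tau}{a_0}+\tau(p_1+p_2)^2+\arcsin\frac{\alpha'(p_1+p_2)^2}{a_0m^2}. \tag{3.10}
$$

**Result 4.** *Assume (F) and (3.8). Wherever $\Theta<\pi/2$ and $|\Delta|<f\cos\Theta$, one has $\partial_u|R_V|^2>0$.*

Consider the $\eta$ in the forward limit with (3.9) and $a_0=1.87\ {\rm GeV}^{-2}$. Then $\cos\Theta=0.75$, while (C1) gives $|\Delta|\le\Gamma_0h^2/(h+2a_0)^2<0.60$. Thus $\kappa_V>0$ for every form factor obeying (F), with all phases included. For the fits (2.11) we prove in Appendix C, also with all phases, that

$$
\kappa_T<-2.3\ {\rm GeV}^{-2}. \tag{3.11}
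$$

As an illustration of the size of the effect, take real, fixed slopes $a_1=a_2=5\ {\rm GeV}^{-2}$, with $h=10\ {\rm GeV}^{-2}$, $\Gamma_0=1$, $\chi=0$ and $\gamma=2\ {\rm GeV}^{-2}$. At $p_1=p_2=0.2$ GeV, Eqs. (C1) and (C4) give for the $\eta$

$$
\frac{|R(60^\circ)|^2}{|R(120^\circ)|^2}=1.08\ \ \text{(vectorial)},\qquad 0.83\ \ \text{(tensorial)}.
$$

## IV. CONCLUSIONS

We have extended the comparison of the vectorial and tensorial pomeron in central production from Born level to whole classes of absorbed amplitudes. For a vectorial pomeron and small momentum transfers, absorption can move pseudoscalar production only towards acute angles. The forward strength of this shift is bounded by the total cross section. The tensorial pomeron carries a factor $1/m_\perp^2$ which acts in the opposite direction, and for the fitted $\eta$ couplings this factor dominates.

Observation of central $\eta$ production would exclude a scalar pomeron [6]. Under our assumptions, a back-to-back excess at small $|t|$ in the same reaction would exclude a vectorial one as well. The measurement needs both protons to be tagged, as in [11].

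Several points remain open. We have treated general monotone profiles with real slopes, and complex phases for the elastic amplitudes (3.8), but not both generalisations together. The negative tensorial sign is proved in the forward limit and hence in a neighbourhood of it, whose size we have not determined. Meson-proton rescattering, proton helicity flip, secondary reggeons and photon exchange are not included. Because of the reggeons, the test should not be applied at the WA102 energy.

## Appendix A: Vectorial pomeron

We use the functions

$$
j_k(w)=\frac{J_k(2\sqrt w)}{w^{k/2}}=\sum_{l\ge0}\frac{(-w)^l}{l!\,(l+k)!},\qquad j_k'=-j_{k+1},\qquad(w^{k+1}j_{k+1})'=w^kj_k . \tag{A1}
$$

We also use Chebyshev's integral inequality. For a probability measure, the mean of the product of a nondecreasing and a nonincreasing function is at most the product of their means.

### 1. The absorbed amplitude

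Take one term of (2.8) and one disc of (2.9). Put

$$
A=a_1+a_2,\quad\mathbf K=a_1\mathbf p_1-a_2\mathbf p_2,\quad\mathbf Q=\frac{\mathbf K}{A},\quad\xi=\frac{\mathbf K^2}{A},\quad z=\frac{r^2}{4A}.
$$

With $\mathbf p_+=\mathbf p_1+\mathbf p_2$ one has

$$
a_1p_1^2+a_2p_2^2=\xi+\frac{a_1a_2}{A}\,\mathbf p_+^2,\qquad\mathbf p_1\times\mathbf p_2=\mathbf Q\times\mathbf p_+ .
$$

The separation into total and relative momentum is familiar for exponential form factors [7, 12]. The loop (2.2) shifts only $\mathbf Q$. It therefore multiplies the Fourier transform with respect to $\mathbf Q$ by $S(b)$.

After the angular integration, the Fourier representation of the Born term reads

$$
(\mathbf Q\times\mathbf p_+)^ne^{-\xi}=(\mathbf Q\times\mathbf p_+)^n\int_0^\infty dv\,v^ne^{-v}j_n(\xi v),\qquad v=\frac{b^2}{4A}.
$$

The disc removes $v<z$. Writing $\langle\cdots\rangle=\int d\mu\int d\nu\,e^{\beta_1t_1+\beta_2t_2}(\cdots)$, we obtain

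$$
R_V=\langle U\rangle,\qquad U(z,\xi)=e^{\xi}\int_z^\infty dv\,v^ne^{-v}j_n(\xi v). \tag{A2}
$$

By (A1), the integrand of $\partial_\xi U$ is $e^\xi$ times the $v$ derivative of $v^{n+1}e^{-v}j_{n+1}(\xi v)$. Hence

$$
\partial_\xi U=-e^{\xi-z}z^{n+1}j_{n+1}(\xi z),\qquad\partial_zU=-e^{\xi-z}z^nj_n(\xi z). \tag{A3}
$$

The slopes depend on $u$ through $\partial_ua_i=\omega\equiv\alpha'/m_\perp^2$. It follows that

$$
\partial_u\xi=-\frac2A\,(a_1a_2-\omega\,\mathbf K\cdot\mathbf d+\omega\xi),\qquad\partial_uz=-\frac{2\omega z}{A},
$$

and so

$$
\partial_uU=\frac2A\,e^{\xi-z}z^{n+1}\Big[(a_1a_2-\omega\,\mathbf K\cdot\mathbf d+\omega\xi)\,j_{n+1}(\xi z)+\omega\,j_n(\xi z)\Big]. \tag{A4}
$$

We have $|j_k|\le1$, $\xi\le a_1p_1^2+a_2p_2^2$ and $Az=r^2/4$. For bounded momenta, the integrands here and in Appendix B are therefore bounded by a constant times $1+r^2$. This justifies differentiating and taking limits under $\langle\cdots\rangle$.

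### 2. Proof of Result 1

We first show that a probability distribution on $w\ge0$ with mean at most $x_k^2/4$ gives $j_k(w)$ a nonnegative mean.

Let $w_k=x_{k+1}^2/4$. By (A1) and $x_k<x_{k+1}<x_{k+2}$, the function $j_k$ is decreasing and convex on $[0,w_k]$, with $j_k(w_k)<0$ and $j_k'(w_k)=0$.

The function $g(x)=j_k(x^2/4)$ obeys $g''+(2k+1)g'/x+g=0$, so $g^2+g'^2$ is nonincreasing. Hence $j_k(w)\ge j_k(w_k)$ for $w\ge w_k$.

It follows that $j_k(\min\{w,w_k\})$ is a convex function lying below $j_k$. It is nonnegative for $w\le x_k^2/4$, and Jensen's inequality gives the claim.

Now fix $\beta_{1,2}$ and integrate (A4) over $r$. The weight is proportional to $r^{2n+2}e^{-r^2/4A}d\nu(r)$. By Chebyshev's inequality for the normalised measure $r^{2n+2}d\nu$, the mean of $r^2$ with this weight is at most $M_{2n+4}/M_{2n+2}$.

Since $|\mathbf Q|\le\max\{p_1,p_2\}\le p_*$, the mean of $\xi z=\mathbf Q^2r^2/4$ is at most $x_n^2/4$. Both $j_n$ and $j_{n+1}$ therefore have nonnegative means.

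Their coefficients in (A4) do not depend on $r$. They are nonnegative because, by (3.1),

$$
\omega\,\mathbf K\cdot\mathbf d\le\omega\,(a_1p_1+a_2p_2)(p_1+p_2)\le a_1a_2\,\frac{\alpha'(p_1+p_2)^2}{a_0m^2}\le a_1a_2 . \tag{A5}
$$

Integration over $\mu$ proves (3.2).

### 3. Proof of Result 2

At $p_1=p_2=0$ we have $\omega=\alpha'/m^2$ and

$$
U=e^{-z}\sum_{k=0}^n\frac{z^k}{k!},\qquad\partial_uU=\frac{2\,[a_1a_2+(n+1)\omega]}{(n+1)!\,A}\;z^{n+1}e^{-z}. \tag{A6}
$$

The second expression is positive for $r>0$. Thus $\kappa_V=\langle\partial_uU\rangle/\langle U\rangle>0$.

Using $U\ge z^ne^{-z}/n!$, $a_1a_2\le A^2/4$ and $A\ge2a_0$, we find

$$
\partial_uU\le\frac{1}{8(n+1)}\Big[1+\frac{(n+1)\omega}{a_0^2}\Big]\,r^2U .
$$

At fixed $\beta_{1,2}$ the function $U$ decreases with $r$. Chebyshev's inequality gives $\langle r^2U\rangle\le M_2\langle U\rangle$. With $M_2=\sigma_{\rm tot}/2\pi$ this is (3.4).

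For optimality, take $\alpha'=0$, a single disc and $\beta_1=\beta_2=A/2$. For $n=0$, (A6) gives $\kappa_V=r^2/8=\sigma_{\rm tot}/16\pi$. For $n=1$ it gives

$$
\kappa_V=\frac{\sigma_{\rm tot}}{32\pi}\,\frac{z}{1+z},
$$

which takes every value strictly between $0$ and $\sigma_{\rm tot}/32\pi$ as $A$ varies.

## Appendix B: Tensorial pomeron

Here $n=1$. We have $u=(\mathbf p_+^2-p_1^2-p_2^2)/2$. Multiplying an exponential Born term by $u$ is therefore the same as applying $\frac12(\mathbf p_+^2+\partial_{a_1}+\partial_{a_2})$. This operator commutes with the loop integral, so

$$
m_\perp^2R_T=\big\langle(1+\gamma u)\,U+\gamma W\big\rangle,\qquad W=\tfrac12(\partial_{a_1}+\partial_{a_2})U . \tag{B1}
$$

From (A3),

$$
W=\frac{z^2e^{\xi-z}}{A}\Big[j_1(\xi z)+(\xi-\mathbf K\cdot\mathbf d)\,j_2(\xi z)\Big]. \tag{B2}
$$

In the forward limit, $\partial_u\xi=-2a_1a_2/A$ and $\partial_u(\mathbf K\cdot\mathbf d)=-A$. With $L=(a_1a_2+2\omega)/A^2$ we get

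$$
\partial_uU=LA\,z^2e^{-z},\qquad\partial_uW=z^2e^{-z}\big[\tfrac12+L(z-3)\big].
$$

It follows that $\kappa_T=-2/m^2+\langle N\rangle/\langle D\rangle$, where

$$
D=e^{-z}\Big(1+z+\frac{\gamma z^2}{A}\Big),\qquad
N=e^{-z}\Big\{LAz^2+\gamma(1+z)+\gamma z^2\big[\tfrac12+L(z-3)\big]\Big\}. \tag{B3}
$$

Put $L_0=\frac14+\omega/(2a_0^2)$, so that $0<L\le L_0$. Subtraction gives

$$
e^z\big[(\gamma+L_0Az)D-N\big]=L_0Az+\frac{\gamma^2z^2}{A}+\gamma(L_0-L)z^3+z^2\big[(L_0-L)A-\gamma(\tfrac12-3L)\big]. \tag{B4}
$$

Since $A\ge2a_0\ge2\gamma$, we have $(L_0-L)A\ge2\gamma(L_0-L)\ge\gamma(\frac12-2L)$. Every term in (B4) is then nonnegative, and $N\le(\gamma+L_0r^2/4)D$.

The same condition gives

$$
\frac{dD}{dz}=-ze^{-z}\Big(1-\frac{2\gamma}{A}+\frac{\gamma z}{A}\Big)\le0 .
$$

Chebyshev's inequality now yields $\langle N\rangle/\langle D\rangle\le\gamma+L_0M_2/4=\gamma+\kappa_{\max}$. This proves Result 3.

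## Appendix C: Complex slopes

### 1. Proof of Result 4

With (3.8) the loop integral is Gaussian. Put $Z=h+A$, and let $\mathbf K^2=\mathbf K\cdot\mathbf K$ without complex conjugation. Then

$$
\Delta=\int d\mu\int d\lambda\;e^{\beta_1t_1+\beta_2t_2}X,\qquad X=e^{i\chi}\frac{h^n}{Z^{n+1}}\,e^{\mathbf K^2/Z}. \tag{C1}
$$

For $n=0$ and equal slopes this is Eq. (13) of [7]. For $n=1$ the cross product in the loop is $\mathbf p_1\times\mathbf p_2+\mathbf p_+\times\mathbf l$. The integration replaces $\mathbf l$ by $\mathbf K/Z$, which gives the extra factor $1-A/Z=h/Z$.

Differentiating, we obtain

$$
-\partial_uX=\frac{2X}{Z}\Big[a_1a_2+(n+1)\omega+\omega\,\frac{\mathbf K\cdot(\mathbf K-Z\mathbf d)}{Z}\Big]. \tag{C2}
$$

We bound the phase of this expression in three steps.

First, let $\vartheta=\arctan(\tau/a_0)$. The arguments of $a_1,a_2,h,Z$ lie in $[-\vartheta,0]$, and $2\vartheta<\pi/2$. The number $c=a_1a_2+(n+1)\omega$ thus has argument in $[-2\vartheta,0]$ and modulus at least $|a_1a_2|$. The argument of $(h/Z)^n\,c/Z^2$ is at most $(n+2)\vartheta$ in absolute value.

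Second, $\mathbf K-Z\mathbf d=-(h+a_2)\mathbf p_1+(h+a_1)\mathbf p_2$ and $|h+a_i|\le|Z|$. As in (A5), the last term of the bracket has modulus at most $|c|\,\alpha'(p_1+p_2)^2/(a_0m^2)$. It changes the phase by at most the arcsine in (3.10).

Third, write $a_i=c_i-i\tau$ and $Z=\zeta-ik\tau$, where $0<c_i\le\zeta$ and $2\le k\le3$. Then

$$
{\rm Im}\,\frac{a_ia_j}{Z}=\frac{\tau}{|Z|^2}\big[k\,c_ic_j-k\tau^2-\zeta(c_i+c_j)\big]. \tag{C3}
$$

We have $2c_ic_j\le\zeta(c_i+c_j)\le\zeta^2+c_ic_j$. The bracket in (C3) therefore lies between $-\zeta^2-k\tau^2$ and $\zeta^2$, and its modulus is at most $|Z|^2$. Hence $|{\rm Im}(\mathbf K^2/Z)|\le\tau(p_1+p_2)^2$.

Altogether $|\arg(-\partial_uX)|\le\Theta$. This sector is a convex cone, so it also contains $Y=-\partial_u\Delta$, which is nonzero. Since $f$ is positive and independent of $u$,

$$
\partial_u|R_V|^2=2\,{\rm Re}\big[(f-\Delta)^*Y\big]\ge2|Y|\,(f\cos\Theta-|\Delta|)>0 .
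$$

### 2. Proof of (3.11)

Take $n=1$ and the exponential cone (3.9). Put $\hat X=\Gamma_0hX$. The argument leading to (B1), with $1-\hat X$ in place of $U$, gives

$$
m_\perp^2R_T=\int d\mu\;e^{\beta_1t_1+\beta_2t_2}\Big[(1+\gamma u)(1-\hat X)+\gamma\hat X\Big(\frac{2-\mathbf K\cdot\mathbf d}{Z}+\frac{\mathbf K^2}{Z^2}\Big)\Big]. \tag{C4}
$$

In the forward limit this yields

$$
\kappa_T=\gamma-\frac2{m^2}+{\rm Re}\,\frac{\int d\mu\,(\hat X/Z)\,\big[2c\,(1-3\gamma/Z)+\gamma(A-2\gamma)\big]}{1-\int d\mu\,\hat X\,(1-2\gamma/Z)} . \tag{C5}
$$

Let $x={\rm Re}\,A\ge2a_0$. For the values (2.11) and $h=10.2\ {\rm GeV}^{-2}$, the factors $1-2\gamma/Z$ and $1-3\gamma/Z$ have modulus at most one. We also have

$$
|A-2\gamma|\le x,\qquad|a_1a_2|\le\frac{x^2}{4}+\tau^2,\qquad|\hat X|\le\frac{\Gamma_0h^2}{(h+x)^2}.
$$

The maxima of $h^2x^2/(h+x)^3$ and $h^2x/(h+x)^3$ are $4h/27$ and $4/27$. The numerator in (C5) thus has modulus at most

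$$
\Gamma_0\Big[\frac{2h+4\gamma}{27}+\frac{(2\tau^2+4\omega)h^2}{(h+2a_0)^3}\Big]<1.28\ {\rm GeV}^{-2}.
$$

The denominator has modulus at least $1-\Gamma_0h^2/(h+2a_0)^2>0.543$. Hence $\kappa_T<(2-6.66+2.36)\ {\rm GeV}^{-2}$, which is (3.11).

## Appendix D: Kinematic relations

Let $q_i$ be the four-momentum transferred by proton $i$, and $N_i$ the sum of its initial and final four-momenta. At high energies its current is $N_i^\mu$, and

$$
N_1\cdot N_2\simeq2s,\quad q_1\cdot N_2\simeq s_{23},\quad q_2\cdot N_1\simeq s_{13},\quad2\,q_1\cdot q_2=m^2+p_1^2+p_2^2 .
$$

With $s_{13}s_{23}\simeq s\,m_\perp^2$ we obtain, without assuming $p_i\ll m$,

$$
(q_1\cdot N_2)(q_2\cdot N_1)-(q_1\cdot q_2)(N_1\cdot N_2)\simeq2su . \tag{D1}
$$

The only pseudoscalar which can be formed from the four vectors is $\varepsilon(N_1,N_2,q_1,q_2)\simeq\pm2s\,\mathbf p_1\times\mathbf p_2$, up to a scalar factor. It needs both currents, so the vertex vanishes if either exchange is scalar (compare [6]). For two vectorial pomerons the contracted vertex is linear in each $N_i$, and the scalar factor depends only on $t_1,t_2$ and $m^2$. The scalar $(0,0)$ coupling gives $N_1\cdot N_2$. This establishes $\mathcal M_V^{\rm B}$ in (2.4).

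For the tensorial pomeron we use Eqs. (2.10) and (2.11) of [3]. Their propagators supply the factor $1/(4s_{13}s_{23})=1/(4s\,m_\perp^2)$. By (D1), the contracted scalar and pseudoscalar vertices are, respectively,

$$
8s^2M_0\Big(g'+\frac{g''u}{M_0^2}\Big),\qquad\frac{8s}{M_0}\Big(g'+\frac{2g''u}{M_0^2}\Big)\,\varepsilon(N_1,N_2,q_1,q_2).
$$

This gives $\mathcal M_T^{\rm B}$ in (2.4).
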